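\documentclass[a4paper,11pt,oneside]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\title{Anomalous scaling implies multifractality:\\ the $p$-spectrum of scale invariant wavelet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
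The multifractal formalism bounds the spectrum of a function from above by the Legendre transform of its scaling function. Lower bounds are usually proved model by model, using independence or a Gibbs property. We derive them from symmetry alone: the law of the wavelet coefficients is assumed invariant under dyadic zooms, up to a random factor. This covers self-similar processes, and multifractal processes in the sense of Mandelbrot, with stationary increments. For such series we compute the $p$-spectrum up to the almost everywhere exponent $H$, negative regularities included, by a formalism in which the number of large leaders is replaced by their Hausdorff content. We deduce that a nonlinear scaling function $\zeta$ forces multifractality: in dimension $d$, for every $q>0$, the points of exponent $\zeta(q)/q$ form a set of dimension at least $d^2/(d+qH-\zeta(q))$. For uniformly H\"older series, we determine all possible pairs formed by the leaders profile and this part of the spectrum. In particular, both the new bound and the Frisch--Parisi bound are attained for every scaling function that occurs.
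\end{abstract}

\noindent {\bf Keywords:} Multifractal analysis, Multifractal formalism, Self-similar processes, Random wavelet series, Hausdorff content, $p$-exponent\\

\noindent {\bf 2020 Mathematics Subject Classification:} 28A80, 42C40, 60G17, 60G18

\section{Introduction}

Multifractal analysis describes an irregular function by the size of the sets on which its pointwise regularity takes a given value. It has its origin in turbulence. Frisch and Parisi \cite{FP} read the nonlinearity of the exponents of the structure functions, known as \emph{anomalous scaling}, as the trace of a continuum of singularities lying on fractal sets. The same inference is now routine in signal and image processing \cite{AJW,pexp2}, and our purpose is to find out how much of it can be proved. Since many data are not locally bounded, we use the exponents of Calder\'on and Zygmund \cite{CZ}.

\begin{defi}
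Let $1\leq p\leq+\infty$ and $f\in L^p_{\mathrm{loc}}(\R^d)$. The \emph{$p$-exponent} $h_f^{(p)}(x)$ is the supremum of the $\alpha\geq-d/p$ such that $r^{-d/p}\|f-P\|_{L^p(B(x,r))}=O(r^\alpha)$ as $r\to0$, for some polynomial $P$ of degree less than $\alpha$. For $p=+\infty$, it is the H\"older exponent. The \emph{$p$-spectrum} is
\[
\mathscr D_f^{(p)}(h)=\dimH\big\{x\in(0,1)^d:h^{(p)}_f(x)=h\big\}.
\]
\end{defi}

Let $\Lambda_j$ be the set of dyadic cubes of side $2^{-j}$ in $I=[0,1)^d$, let $\Lambda=\bigcup_{j\geq0}\Lambda_j$, and let $c_\lambda\geq0$ be the size of the wavelet coefficients of $f$ attached to $\lambda$ (see Section~\ref{secWav}). The \emph{restricted $p$-leader} of $\lambda\in\Lambda_j$ is
\[
e_\lambda^{(p)}=\sup_{j'\geq j}\Big(2^{-d(j'-j)}\sum_{\lambda'\in\Lambda_{j'},\,\lambda'\subseteq\lambda}c_{\lambda'}^p\Big)^{1/p},\qquad e_\lambda^{(\infty)}=\sup_{\lambda'\subseteq\lambda}c_{\lambda'} .
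\]
For $q>0$, the \emph{scaling functions} of the coefficients and of the leaders are
\[
\eta_f(q)=\liminf_{j\to+\infty}\frac{-1}{j}\log_2\Big(2^{-dj}\sum_{\lambda\in\Lambda_j}c_\lambda^q\Big),\qquad
\zeta^{(p)}_f(q)=\liminf_{j\to+\infty}\frac{-1}{j}\log_2\Big(2^{-dj}\sum_{\lambda\in\Lambda_j}\big(e_\lambda^{(p)}\big)^q\Big).
\]
We write $\eta_f(\infty)>0$ when $f$ is uniformly H\"older, that is, when $\max_{\Lambda_j}c_\lambda=O(2^{-\eps j})$ for some $\eps>0$. If $\eta_f(p)>0$, the leaders characterize the $p$-exponent (they define it when $p<1$), and the formula of Frisch and Parisi is an upper bound \cite{J04,pexp2}:
\begin{equation}\label{eq:FP}
\mathscr D_f^{(p)}(h)\leq\inf_{q>0}\big(d+qh-\zeta_f^{(p)}(q)\big).
\end{equation}

No bound in the other direction holds for all functions, since a function which is smooth outside one point can have a nonlinear scaling function \cite{J97}. The known lower bounds use the way in which $f$ is built. They concern, among others, self-similar functions \cite{J97}, cascades \cite{BJ}, L\'evy processes and linear fractional stable motion \cite{J99,Bal}, and generic elements of suitable function spaces \cite{BS}. For Random Wavelet Series, whose coefficients are independent, the spectrum is due to Aubry and Jaffard \cite{AJ} when $p=+\infty$, and to Esser, Lambert and Vedel \cite{ELV} for finite $p$. The latter paper, which is our starting point, shows that clusters of large coefficients can change the spectrum without changing their distribution at each scale, and it leaves dependent coefficients aside. The distribution of the leaders does not determine the spectrum either \cite{EV}. For general self-similar or multifractal processes, Grahovac and Leonenko \cite{GL} bound the support of the spectrum. We know of no lower bound for the dimensions at this level of generality.

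\medskip

We keep only the two symmetries behind the heuristic argument, statistical homogeneity and scale invariance. For $\lambda,\mu\in\Lambda$, let $\lambda\cdot\mu$ be the image of $\mu$ under the homothety which maps $I$ onto $\lambda$. The \emph{zoom} of an array $c=(c_\mu)_{\mu\in\Lambda}$ in $\lambda$ is $T_\lambda c=(c_{\lambda\cdot\mu})_{\mu\in\Lambda}$. A \emph{cone} is a Borel subset of $[0,+\infty)^\Lambda$ which is stable under multiplication by positive constants.

\begin{defi}\label{def:SI}
A random function $f$ is a \emph{scale invariant wavelet series} if $c\neq0$ almost surely and
\[
2^{-d}\sum_{\lambda\in\Lambda_1}\prob(T_\lambda c\in G)=\prob(c\in G)\qquad\text{for every cone }G.
\]
\end{defi}

No independence, mixing, ergodicity or moment condition is imposed. Suppose for instance that $X$ has stationary increments and non-zero coefficients, and that
\begin{equation}\label{eq:ss}
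X(\cdot/2)-X(0)\overset{\text{law}}{=}W\,\big(X-X(0)\big)
\end{equation}
for some random variable $W>0$, on a ball containing the supports of the wavelets indexed by $\Lambda$. Then $T_\lambda c$ has the law of $Wc$ for each $\lambda\in\Lambda_1$, so the definition is met. A constant $W$ gives the self-similar processes with stationary increments. A random $W$ gives the multifractal processes of Mandelbrot, Fisher and Calvet \cite{MFC}, such as the multifractal random walks of \cite{BM}. The wavelet cascades of \cite{ABM} are also scale invariant, and the property survives the multiplication of $c_\lambda$ by $2^{\gamma j}$, which is the wavelet form of fractional differentiation.

As in \cite{ELV}, we assume that for some $p_0\in(0,+\infty]$, almost surely $\eta_f(p)>0$ for all $p<p_0$. We let $\mathcal P=(0,p_0)$, and we add $+\infty$ to $\mathcal P$ if $f$ is almost surely uniformly H\"older. By Lemma~\ref{lm:H} below, almost every point has the same $p$-exponent $H$, which may be random but does not depend on $p$. For a self-similar process, $H$ is the Hurst index. \emph{We assume throughout that $H$ is finite.} At the other end,
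\[
h_{\min}=h^{(p)}_{\min}=\liminf_{j\to+\infty}\frac{-1}{j}\log_2\max_{\lambda\in\Lambda_j}e^{(p)}_\lambda\ \in\ [-d/p,H].
\]

To take clusters into account, we measure the large leaders instead of counting them. For $0\leq s\leq d$, let $\M^s(A)$ be the infimum of $\sum|R|^s$ over the covers of $A$ by cubes $R\in\Lambda$, where $|R|$ denotes the side.

\begin{defi}
Let $A_j^{(p)}(h)$ be the union of the cubes $\lambda\in\Lambda_j$ such that $e_\lambda^{(p)}\geq2^{-hj}$, and let
\[
\Phi_f^{(p)}(s,h)=\lim_{\eps\to0^+}\liminf_{j\to+\infty}\frac{-1}{j}\log_2\M^s\big(A_j^{(p)}(h+\eps)\big).
\]
The \emph{leaders profile} and the \emph{content profile} of $f$ are
\[
\nu_f^{(p)}(h)=d-\Phi_f^{(p)}(d,h)\qquad\text{and}\qquad\sigma_f^{(p)}(h)=\sup\big\{s\in[0,d]:\Phi_f^{(p)}(s,h)=0\big\}.
\]
A function $\varphi:[h_{\min},H]\to[0,d]$ is \emph{admissible} if it is right-continuous, $\varphi(H)=d$, and $h\mapsto(d-\varphi(h))/(H-h)$ is non-increasing on $[h_{\min},H)$.
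\end{defi}

Since $\M^d$ is the Lebesgue measure on these sets, $\nu_f^{(p)}$ is the usual profile of \cite{BEJ,ELV}. Like it, the content profile is read on a log-log plot, and $\M^s(A_j^{(p)}(h))$ is computed from the leaders in $O(2^{dj})$ operations by the recursion \eqref{eq:rec}. Our first main result is that this formalism is exact.

\begin{thm}\label{mainExact}
Let $f$ be a scale invariant wavelet series. Almost surely, for every $p\in\mathcal P$,
\[
\mathscr D_f^{(p)}(h)=\sigma_f^{(p)}(h)\qquad\text{for all }h\leq H,
\]
and the same dimensions are obtained in every non-empty open subset of $(0,1)^d$. Moreover, $\sigma_f^{(p)}$ and $\nu_f^{(p)}$ are admissible on $[h_{\min},H]$ and equal $-\infty$ below $h_{\min}$.
\end{thm}

The second result uses the scaling function only. Given a function $\zeta$ on $(0,+\infty)$, set
\[
q(h)=\inf\{q>0:\zeta(q)\leq qh\}\qquad\text{and}\qquad \underline D_\zeta(h)=\frac{d^2}{d+q(h)\,(H-h)} .
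\]

\begin{thm}\label{mainBound}
Let $f$ be a scale invariant wavelet series. Almost surely, for every $p\in\mathcal P$ and every $h\in[h_{\min},H]$, the function $\zeta=\zeta_f^{(p)}$ satisfies
\[
\underline D_\zeta(h)\leq\mathscr D_f^{(p)}(h)\leq\inf_{q>0}\big(d+qh-\zeta(q)\big).
\]
In particular, for every $q>0$,
\[
\mathscr D_f^{(p)}\Big(\frac{\zeta(q)}q\Big)\geq\frac{d^2}{d+qH-\zeta(q)} .
\]
If $\zeta$ is not linear, then $h_{\min}<H$, and each $h\in[h_{\min},H]$ is the $p$-exponent on a set of dimension at least $d(h-h_{\min})/(H-h_{\min})$.
\end{thm}

Thus anomalous scaling does imply a continuum of singularities. Since $\zeta_f^{(p)}\leq\eta_f$, the bound $\underline D_{\eta_f}$ is valid as well, so the distribution of the wavelet coefficients together with $H$ already bounds the spectrum from below. Here are two numerical forms of the theorem. If $\zeta(q)=Hq-\kappa q^2/2+o(q^2)$ as $q\to0^+$, with $\kappa>0$, then
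\[
(1+o(1))\frac{(H-h)^2}{2\kappa}\leq d-\mathscr D^{(p)}_f(h)\leq(4+o(1))\frac{(H-h)^2}{2\kappa}\qquad\text{as }h\to H^-.
\]
If $d=3$, $H\geq1/3$ and $\eta_f(3)\leq1$, as Kolmogorov's four-fifths law suggests for a turbulent velocity, then $\mathscr D_f^{(p)}(1/3)\geq9/(2+3H)$.

Our third result shows that, for uniformly H\"older series, the two theorems give all the relations between the profile and the spectrum on $[h_{\min},H]$.

\begin{thm}\label{mainSharp}
Let $0<h_{\min}<H<+\infty$, let $\nu$ be admissible, and let $\zeta(q)=\inf_{a\in[h_{\min},H]}(qa+d-\nu(a))$. Then $\underline D_\zeta$ is admissible and $\underline D_\zeta\leq\nu$. For every admissible $\sigma$ with $\underline D_\zeta\leq\sigma\leq\nu$, there is a uniformly H\"older scale invariant wavelet series with these values of $h_{\min}$ and $H$ such that, almost surely, for all $p\in(0,+\infty]$,
\[
\zeta_f^{(p)}=\zeta,\qquad\nu_f^{(p)}=\nu\quad\text{and}\quad\mathscr D_f^{(p)}=\sigma\ \text{ on }[h_{\min},H].
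\]
\end{thm}

The right-hand side of \eqref{eq:FP} is admissible, being concave, and it leads to the same $\zeta$. Hence both bounds of Theorem~\ref{mainBound} are attained for every such $\zeta$, and the factor $4$ above cannot be lowered.

The results have three limits. They say nothing about exponents larger than $H$. The scaling functions are spatial averages over one sample, not expectations. Finally, we do not claim that the lower bound is optimal when $h_{\min}\leq0$.

The proofs rest on one observation. Any configuration which is seen from the unit cube at infinitely many depths $n$ is seen again near almost every point, starting from a scale close to any prescribed multiple of $n$ (Lemma~\ref{lm:rep}). This is true however sparse the configuration is, and it takes the place of independence. Viewing zooms as a stationary Markov chain is an idea of Furstenberg \cite{Fur}. To pass to dimensions we use a variant of the mass transference principle of Beresnevich and Velani \cite{BV}, in the form for general shapes due to Koivusalo and Rams \cite{KR}; see also \cite{Fal}. Hausdorff contents appear for a similar reason in the study of independent random coverings \cite{FJJS}. The examples of Theorem~\ref{mainSharp} combine Jaffard's self-similar functions \cite{J97} with clusters like those of \cite{ELV}.

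\medskip

Section~\ref{secNot} gathers notation and elementary facts. Section~\ref{secSup} contains the upper bound, which holds for every function. Theorems~\ref{mainExact} and~\ref{mainBound} are proved in Section~\ref{secSI}, and Theorem~\ref{mainSharp} in Section~\ref{secSharp}. We write $\leb$ for the Lebesgue measure, and we agree that $\dimH\emptyset=\sup\emptyset=\log0=-\infty$ and $\inf\emptyset=+\infty$. The indices $f$ and $p$ are dropped when they are clear.

\section{Notations and definitions}\label{secNot}

\subsection{Wavelets and leaders}\label{secWav}

We fix wavelets $\psi^{(1)},\ldots,\psi^{(2^d-1)}$ generating an orthonormal basis of $L^2(\R^d)$. They are either in the Schwartz class, or compactly supported and smoother than the exponents under study. For $\lambda=2^{-j}(k+I)$, we put $j(\lambda)=j$, $\psi^{(i)}_\lambda=\psi^{(i)}(2^j\cdot-k)$ and $c_\lambda=\max_i\big|2^{dj}\int f\psi_\lambda^{(i)}\big|$. The cube of $\Lambda_j$ containing $x$ is $\lambda_j(x)$, and $l_\lambda^{(p)}$ is the maximum of $e_\mu^{(p)}$ over the cubes $\mu\in\Lambda_j$ contained in $3\lambda$.

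\begin{prop}[\cite{J04,JM,pexp1}]\label{prop:car}
If $1\leq p\leq+\infty$ and $\eta_f(p)>0$, then for every $x\in(0,1)^d$,
\[
h_f^{(p)}(x)=\liminf_{j\to+\infty}\frac{-1}{j}\log_2l^{(p)}_{\lambda_j(x)}.
\]
\end{prop}

For $p<1$, this formula is the definition. In \cite{pexp1}, the leaders involve a sum over $j'$ where we take a supremum, as \cite{ELV} does. The exponents are the same: as $\eta_f(p)>0$, the scales $j'\geq Kj$ contribute less than any given power of $2^{-j}$ once $K$ is large.

The condition $\eta_f(p)>0$ makes $e_I^{(p)}$ finite. For $p'\leq p$ and $\lambda'\subseteq\lambda$, we have
\begin{equation}\label{eq:mono}
c_\lambda\leq e_\lambda^{(p')}\leq e_\lambda^{(p)}\qquad\text{and}\qquad e^{(p)}_{\lambda'}\leq2^{d(j(\lambda')-j(\lambda))/p}\,e^{(p)}_\lambda .
\end{equation}
The next two lemmas allow us to ignore neighbouring cubes and to work with countably many values of $p$.

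\begin{lemma}\label{lm:neigh}
There is a set $Z$, which is a countable union of sets of dimension less than $d$ and contains the boundaries of all dyadic cubes, such that
\[
h_f^{(p)}(x)=\liminf_{j\to+\infty}\frac{-1}{j}\log_2e^{(p)}_{\lambda_j(x)}\qquad\text{for all }x\in(0,1)^d\setminus Z.
\]
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ be rational and $r_j=\lfloor(1-\eps)j\rfloor$. Only $O(2^{(d-\eps)j})$ cubes of $\Lambda_j$ touch the boundary of a cube of $\Lambda_{r_j}$. The points lying in the closures of infinitely many such cubes form a set of dimension at most $d-\eps$. Let $Z$ be the union of these sets. If $x\notin Z$, then $3\lambda_j(x)\subseteq\lambda_{r_j}(x)$ for large $j$, so $e_{\lambda_j(x)}\leq l_{\lambda_j(x)}\leq2^{d(j-r_j)/p}e_{\lambda_{r_j}(x)}$ by \eqref{eq:mono}. It remains to let $\eps$ tend to $0$.
\end{proof}

\begin{lemma}\label{lm:p}
Assume that $e_I^{(p'')}<+\infty$ for some $p''>p$. Let $a\in\R$ and $\eps>0$. If $p'\leq p$ is close enough to $p$, then for all large $j$,
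\[
A_j^{(p')}(a)\subseteq A_j^{(p)}(a)\subseteq A_j^{(p')}(a+\eps).
\]
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{eq:mono}. Write $1/p=(1-\theta)/p'+\theta/p''$. For $\lambda\in\Lambda_j$, H\"older's inequality and \eqref{eq:mono} give $e_\lambda^{(p)}\leq(e_\lambda^{(p')})^{1-\theta}(2^{dj/p''}e_I^{(p'')})^\theta$. Since $\theta\to0$ as $p'\to p$, the second inclusion follows.
\end{proof}

\subsection{Hausdorff content and dimension}

Let $A$ be a non-empty union of cubes of $\Lambda_j$. Since $s\leq d$, only cubes of scale at most $j$ are needed to compute $\M^s(A)$. If $j(R)<j$, then
\begin{equation}\label{eq:rec}
\M^s(A\cap R)=\min\Big(|R|^s,\sum_{R'\text{ child of }R}\M^s(A\cap R')\Big).
\end{equation}
The image of $A$ under the homothety from $I$ onto $Q\in\Lambda$ has content $|Q|^s\M^s(A)$. For $0\leq s'\leq s\leq d$,
\begin{equation}\label{eq:cont}
2^{-j(s-s')}\M^{s'}(A)\leq\M^s(A)\leq\M^{s'}(A)\qquad\text{and}\qquad\M^s(A)\geq\leb(A)^{s/d},
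\end{equation}
the last inequality coming from $\sum|R|^s\geq(\sum|R|^d)^{s/d}$. We recall the discrete form of Frostman's lemma.

\begin{lemma}\label{lm:frost}
The set $A$ carries a measure with bounded density and total mass $\M^s(A)$ which gives each $R\in\Lambda$ a mass at most $|R|^s$.
\end{lemma}

\begin{proof}
Give $I$ the mass $\M^s(A)$. Down to scale $j$, share the mass of each cube among its children $R'$ in proportion to $\M^s(A\cap R')$. By \eqref{eq:rec}, a cube $R$ receives at most $\M^s(A\cap R)$. Then spread the mass uniformly in each cube of $\Lambda_j$. As $s\leq d$, the bound persists for smaller cubes.
\end{proof}

We also use the mass distribution principle: a measure $m$ with $m(B(x,r))\leq Cr^t$ for all balls vanishes on every set of dimension less than $t$.

\section{Upper bound for the $p$-spectrum}\label{secSup}

In this section, $f$ is any function with $\eta_f(p)>0$ and $h_{\min}<+\infty$.

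\begin{lemma}\label{lm:Phi}
The profiles $\sigma$ and $\nu$ are non-decreasing and right-continuous, and they equal $-\infty$ below $h_{\min}$. For $h\geq h_{\min}$, we have $0\leq\sigma(h)\leq\nu(h)\leq d$, and $\Phi(s,h)=0$ if and only if $s\leq\sigma(h)$. Moreover, for $0\leq s'\leq s\leq d$,
\begin{equation}\label{eq:Phi}
\Phi(s',h)\leq\Phi(s,h)\leq\min\Big(\Phi(s',h)+s-s',\ \frac sd\,\Phi(d,h)\Big).
\end{equation}
Finally, for $q>0$,
\begin{equation}\label{eq:Leg}
\zeta(q)=\inf_{a\geq h_{\min}}\big(qa+d-\nu(a)\big).
\end{equation}
\end{lemma}

\begin{proof}
If $h<h_{\min}$ and $\eps$ is small, $A_j(h+\eps)$ is empty for large $j$. If $h\geq h_{\min}$, it is non-empty infinitely often, so $\Phi(0,h)=0$. Inequalities \eqref{eq:Phi} come from \eqref{eq:cont}. They show that $\Phi$ is continuous in $s$ and that $\Phi(d,h)\leq d-\sigma(h)$. By definition, $\Phi$ is non-increasing and right-continuous in $h$. This gives the assertions on $\sigma$ and $\nu$.

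Formula \eqref{eq:Leg} is classical. The average $2^{-dj}\sum e_\lambda^q$ is at least $2^{-q(a+\eps)j}\leb(A_j(a+\eps))$ for every $a$. For large $j$, it is at most $2^{-qa_nj}+\sum_{i\leq n}2^{-q(a_i-\eps)j}\leb(A_j(a_i))$, where $a_i=h_{\min}+i\eps$ for $0\leq i\leq n$. Let $n\to+\infty$, then $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:sup}
For every $h\in\R$, we have $\dimH\{x:h_f^{(p)}(x)\leq h\}\leq\sigma(h)$.
\end{prop}

\begin{proof}
Let $s\in[0,d]$ with $s>\sigma(h)$. There are $\eps,\delta>0$ such that, for large $j$, the set $A_j(h+\eps)$ is covered by a family $\mathcal R_j$ of dyadic cubes with $\sum_{\mathcal R_j}|R|^s\leq2^{-\delta j}$. By Proposition~\ref{prop:car}, a point with $h_f^{(p)}(x)\leq h$ lies in $\bigcup_{R\in\mathcal R_j}3R$ for infinitely many $j$. Hence these points form a set of zero $s$-dimensional Hausdorff measure, which is empty if $s=0$.
\end{proof}

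Thus $\mathscr D_f^{(p)}\leq\sigma\leq\nu$ for every function. In particular, the content profile gives the spectrum wherever the leaders profile does, as it does for the Random Wavelet Series of \cite{ELV}.

\section{Study of the $p$-spectrum of scale invariant wavelet series}\label{secSI}

\subsection{Scale invariant wavelet series}

Let $f$ be scale invariant, and let $x$ be uniform in $I$ and independent of $f$. We have $T_{\lambda\cdot\mu}=T_\mu T_\lambda$, and the preimage of a cone under a zoom is a cone. Starting from the cone $\{0\}$, we find by induction that almost surely all the leaders are positive. For a fixed $p\in\mathcal P$, put
\[
Y_k=\frac{T_{\lambda_k(x)}c}{e^{(p)}_{\lambda_k(x)}}\qquad\text{and}\qquad x_k=2^kx\bmod1 .
\]
The point $x_k$ is uniform and independent of $(c,\lambda_k(x))$, and $(Y_{k+1},x_{k+1})$ is a fixed function of $(Y_k,x_k)$. Definition~\ref{def:SI} says that $Y_1$ and $Y_0$ have the same law. Therefore \emph{the sequence $(Y_k,x_k)_{k\geq0}$ is stationary}.

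Let $\mathcal P_0$ be the countable set of the elements of $\mathcal P$ which are rational or infinite.

\begin{lemma}\label{lm:H}
There is a random variable $H\in(-\infty,+\infty]$ such that, almost surely, for all $p\in\mathcal P$ and almost every $x$,
\[
h_f^{(p)}(x)=\lim_{k\to+\infty}\frac{-1}{k}\log_2e^{(p)}_{\lambda_k(x)}=H .
\]
\end{lemma}

\begin{proof}
Fix $p\in\mathcal P_0$. The variable $\log_2(e_{\lambda_k(x)}/e_{\lambda_{k+1}(x)})$ is a fixed function of $(Y_k,x_k)$, and it is at least $-d/p$ by \eqref{eq:mono}. By Birkhoff's theorem, the limit exists almost surely. It is a function $F(Y_0,x_0)$ which satisfies $F(Y_0,x_0)=F(Y_k,x_k)$.

Let $u(y)=\int_I\arctan F(y,z)\,dz$. Then $u(Y_k)$ is the conditional expectation of $\arctan F$ given $(Y_0,\lambda_k(x))$. This martingale converges to $\arctan F$ in $L^2$, and its $L^2$ norm is constant by stationarity. So $\arctan F=u(Y_0)$, and the limit does not depend on $x$.

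For $p,p'\in\mathcal P_0$, the law of $e^{(p)}_{\lambda_k(x)}/e^{(p')}_{\lambda_k(x)}$ does not depend on $k$, so the two limits agree. The other values of $p$ are reached by monotonicity, and Lemma~\ref{lm:neigh} identifies the limit with $h_f^{(p)}(x)$.
\end{proof}

The following lemma is the key point of the paper.

\begin{lemma}\label{lm:rep}
Let $(G_n)_{n\geq1}$ be a sequence of cones. Almost surely, if $c\in G_n$ for infinitely many $n$, then for almost every $x$ and every $t>0$, there are integers $k_i,n_i\to+\infty$ such that
\[
k_i/n_i\to t\qquad\text{and}\qquad T_{\lambda_{k_i}(x)}c\in G_{n_i}.
\]
\end{lemma}

\begin{proof}
The random sets $\Gamma_k=\{n:T_{\lambda_k(x)}c\in G_n\}=\{n:Y_k\in G_n\}$ form a stationary sequence. We extend it to a stationary sequence indexed by $\Z$. Fix rationals $0<\alpha<\beta$ and an integer $L$. For $r\in\Z$, let $F_r$ be the event that $\Gamma_r$ is infinite and that no pair $(k,n)$ satisfies
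\[
n\geq L,\qquad\alpha n\leq k\leq\beta n,\qquad n\in\Gamma_{r+k}.
\]
By Birkhoff's theorem, almost surely on $F_0$, the set of the $k\geq1$ for which $F_{-k}$ occurs has a positive density. It therefore meets $[\alpha n,\beta n]$ for all large $n$. As $\Gamma_0$ is infinite, we can choose such an $n\geq L$ in $\Gamma_0$, and then $k\in[\alpha n,\beta n]$ such that $F_{-k}$ occurs. But $n\in\Gamma_0=\Gamma_{-k+k}$ contradicts $F_{-k}$.

Hence $F_0$ has probability zero. We conclude by taking the union over $\alpha,\beta,L$ and applying Fubini's theorem.
\end{proof}

\subsection{Replication of the large leaders}

We apply Lemma~\ref{lm:rep} to two countable families of sequences of cones. Here $p'\in\mathcal P_0$, the numbers $s',a',b',\gamma'$ are rational, and we only consider arrays with $0<e_I^{(p')}<+\infty$.
\begin{itemize}
\item[(G1)] $G_n$ is the set of arrays for which the cubes $\mu\in\Lambda_n$ with $e_\mu^{(p')}\geq2^{-a'n}e_I^{(p')}$ form a set $B$ such that $\M^{s'}(B)\geq2^{-\gamma'n}$.
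\item[(G2)] $G_n$ is the set of arrays $c$ for which $\leb\{y:n\leq M(c,y)<n+1\}\geq2^{-\gamma'n}$, where
\[
M(c,y)=\sup_{j\geq0}\Big(b'j+\log_2\big(e^{(p')}_{\lambda_j(y)}/e_I^{(p')}\big)\Big).
\]
\end{itemize}
For the rest of Section~\ref{secSI}, we fix a realization for which $H$ is finite, $\eta_f>0$ on $\mathcal P$, Lemma~\ref{lm:H} holds, and Lemma~\ref{lm:rep} holds for all these sequences. We also fix $p\in\mathcal P$. Everything that follows is deterministic. When Lemma~\ref{lm:p} is invoked with $p=+\infty$, we simply take $p'=p$.

\begin{prop}\label{prop:rep}
Let $s\in[0,d]$, $a\geq h_{\min}$, $\gamma>\Phi(s,a)$, $\theta\in(0,1)$ and $b>\theta H+(1-\theta)a$. For almost every $x$, there are integers $k_i<j_i$ tending to infinity such that $k_i/j_i\to\theta$ and
\[
\M^s\big(\lambda_{k_i}(x)\cap A_{j_i}(b)\big)\geq2^{-sk_i-\gamma(j_i-k_i)}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Phi}, there are rationals $s'\in[s,d]$ and $\gamma'\leq\gamma$ with $\Phi(s',a)<\gamma'$. Take a rational $a'>a$ with $b>\theta H+(1-\theta)a'$, and $\eps>0$ with $a+2\eps<a'$. By Lemma~\ref{lm:p}, there is $p'\leq p$ in $\mathcal P_0$ such that $A_n^{(p)}(a+\eps)\subseteq A_n^{(p')}(a+2\eps)$ for large $n$. Hence $c$ belongs to infinitely many of the cones $G_n$ of (G1).

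Apply Lemma~\ref{lm:rep} with $t=\theta/(1-\theta)$. Put $j_i=k_i+n_i$ and $Q=\lambda_{k_i}(x)$. Let $B$ be the set attached to $T_Qc\in G_{n_i}$. For the cubes $\mu\in\Lambda_{n_i}$ of $B$ and for large $i$, Lemma~\ref{lm:H} gives
\[
e^{(p)}_{Q\cdot\mu}\geq e^{(p')}_{Q\cdot\mu}\geq2^{-a'n_i}e_Q^{(p')}=2^{-a'n_i-Hk_i+o(k_i)}\geq2^{-bj_i}.
\]
The union of these cubes $Q\cdot\mu$ has content $|Q|^s\M^s(B)\geq|Q|^s\M^{s'}(B)\geq|Q|^s2^{-\gamma n_i}$.
\end{proof}

This produces points of exponent \emph{at most} $h$. When the points of smaller exponent already have full dimension, we need a two-sided statement in order to avoid them.

\begin{prop}\label{prop:plateau}
Assume that $\sigma(a)=d$ and $a<h<H$. If $\eps>0$ is small enough, almost every $x$ belongs to infinitely many cubes $Q\in\Lambda$ with the following property. There are an integer $J(Q)$ and a Borel set $B_Q\subseteq Q$ with $\leb(B_Q)\geq|Q|^{d+\eps}$ such that each $y\in B_Q$ satisfies
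\[
y\notin A_j(h-3\eps)\text{ for all }j\geq j(Q),\qquad y\in A_j(h+2\eps)\text{ for some }j\in[j(Q),J(Q)].
\]
\end{prop}

\begin{proof}
Suppose that $a+3\eps<h<H-\eps$. Choose $p'\leq p$ in $\mathcal P_0$ such that, for large $j$,
\[
A_j^{(p)}(a+\eps)\subseteq A_j^{(p')}(a+2\eps)\qquad\text{and}\qquad A_j^{(p)}(h-3\eps)\subseteq A_j^{(p')}(h-2\eps).
\]
Choose rationals $b'\in(h-\eps,h+\eps)$ and $\gamma'>0$ with $\gamma'(H-b')<\eps$, and consider the cones of (G2).

We claim that $c\in G_n$ infinitely often. Since $b'<H$, the function $M(c,\cdot)$ is finite almost everywhere. If the claim failed, we would thus have $\leb\{M\geq m\}=O(2^{-\gamma'm})$. But $M\geq(b'-a-2\eps)j-O(1)$ on $A_j^{(p')}(a+2\eps)$. So $\leb(A_j^{(p)}(a+\eps))$ would decay exponentially, contrary to $\Phi(d,a)=0$.

Apply Lemma~\ref{lm:rep} with $t=1/(H-b')$. For almost every $x$, we get infinitely many cubes $Q=\lambda_k(x)$ such that
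\[
T_Qc\in G_n,\qquad n=(H-b')k+o(k),\qquad\log_2e_Q^{(p')}=-Hk+o(k).
\]
Let $B$ be the image in $Q$ of $\{n\leq M(T_Qc,\cdot)<n+1\}$. For large $k$, we have $\leb(B)\geq2^{-\gamma'n}|Q|^d\geq2|Q|^{d+\eps}$, and for $y\in B$,
\[
\sup_{j\geq k}\Big(b'j+\log_2e^{(p')}_{\lambda_j(y)}\Big)=b'k+\log_2e_Q^{(p')}+n+O(1)\in(-\eps k,\eps k).
\]
Therefore $y$ lies in none of the sets $A_j^{(p')}(b'-\eps)$ with $j\geq k$, and in at least one of the sets $A_j^{(p')}(b'+\eps)$ with $j\geq k$. After removing at most half of $B$, we can bound this last scale by an integer $J(Q)$. The choice of $p'$ and $b'$ gives the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{mainExact}}

Both propositions will be fed into the following version of the mass transference principle, which we prove because we need to follow the points along the construction.

\begin{lemma}\label{lm:MTP}
Let $s_i\in[0,d]$ tend to $s$. For each $i\geq1$, let $\mathcal Q_i\subseteq\Lambda$ be such that almost every point belongs to infinitely many cubes of $\mathcal Q_i$. Suppose that each $Q\in\mathcal Q_i$ comes with an integer $J_i(Q)\geq j(Q)$ and a probability measure $m_{i,Q}$ on $Q$, with bounded density, such that
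\[
m_{i,Q}(R)\leq\frac{|R|^{s_i}}{\leb(Q)}\qquad\text{for all dyadic cubes }R\subseteq Q.
\]
Then every non-empty open subset of $(0,1)^d$ contains a non-empty compact set $K$ such that:
\begin{enumerate}
\item $K$ is not a countable union of sets of dimension less than $s$;
\item each $x\in K$ lies in $\bigcap_i\overline{Q_i}$, for some nested cubes $Q_i\in\mathcal Q_i$ with $j(Q_{i+1})>J_i(Q_i)$ and $m_{i,Q_i}(Q_{i+1})>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_0$ be the Lebesgue measure on a dyadic cube $R_0$ whose closure lies in the open set. We build by induction finite families $\mathcal F_i\subseteq\mathcal Q_i$ of disjoint cubes and measures $m_i$ with bounded density.

Let $C$ bound the density of $m_{i-1}$. Choose $k_i$ such that $C\leq2^{k_i/i}$ and $k_i>J_{i-1}(Q)$ for all $Q\in\mathcal F_{i-1}$ (for $i=1$, take $k_1>j(R_0)$). Among the cubes of $\mathcal Q_i$ of scale at least $k_i$, the maximal ones are disjoint and cover almost every point. Let $\mathcal F_i$ consist of finitely many of them, each of positive $m_{i-1}$-measure, which together carry a proportion at least $1-2^{-i}$ of the mass of $m_{i-1}$. Put
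\[
m_i=\sum_{Q\in\mathcal F_i}m_{i-1}(Q)\,m_{i,Q}.
\]

Let $R\in\Lambda$. If $R\subseteq Q$ for some $Q\in\mathcal F_i$, then $m_i(R)\leq C|R|^{s_i}\leq|R|^{s_i-1/i}$. Otherwise, every cube of $\mathcal F_i$ which meets $R$ is contained in $R$, and $m_i(R)\leq m_{i-1}(R)$. For $0\leq t<s$, pick $i_0$ such that $s_i-1/i\geq t$ when $i>i_0$. For these $i$,
\[
m_i(R)\leq\max\big(m_{i_0}(R),|R|^t\big)\leq C_t|R|^t.
\]

The total masses stay above $\leb(R_0)\prod_i(1-2^{-i})>0$. A weak limit point $m$ of $(m_i)$ is thus a non-zero measure carried by $K=\bigcap_i\bigcup_{Q\in\mathcal F_i}\overline Q$, and $m(B(x,r))\leq C'_tr^t$ for each $t\in[0,s)$. This gives the first property. Each cube of $\mathcal F_{i+1}$ lies in a unique $Q\in\mathcal F_i$, has positive $m_{i,Q}$-measure, and has scale larger than $J_i(Q)$. The second property follows by K\"onig's lemma.
\end{proof}

\begin{cor}\label{cor:inf}
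Let $s_i\in[0,d]$, $a_i\geq h_{\min}$ and $\theta_i\in(0,1)$ satisfy
\begin{equation}\label{eq:cond}
(1-\theta_i)\,\Phi(s_i,a_i)<\theta_i\,(d-s_i).
\end{equation}
Assume that $s_i\to s$ and $\theta_iH+(1-\theta_i)a_i\to h$. Then every non-empty open subset of $(0,1)^d$ contains a non-empty compact set $K\subseteq\{h_f^{(p)}\leq h\}$ which is not a countable union of sets of dimension less than $s$. In particular, $\sigma(h)\geq s$.
\end{cor}

\begin{proof}
Put $b_i=\theta_iH+(1-\theta_i)a_i+1/i$. Let $\mathcal Q_i$ be the family of the cubes $Q$ for which there is a scale $J=J_i(Q)\geq j(Q)$ with
\[
\M^{s_i}\big(Q\cap A_J(b_i)\big)\geq\leb(Q).
\]
Choose $\gamma>\Phi(s_i,a_i)$ with $(1-\theta_i)\gamma<\theta_i(d-s_i)$. Then $s_ik+\gamma(j-k)\leq dk$ whenever $k/j$ is close to $\theta_i$. By Proposition~\ref{prop:rep}, almost every point belongs to infinitely many cubes of $\mathcal Q_i$.

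Let $m_{i,Q}$ be the measure given by Lemma~\ref{lm:frost} on $Q\cap A_J(b_i)$, divided by its mass, and apply Lemma~\ref{lm:MTP}. If $x\in K$ and $J=J_i(Q_i)$, then $Q_{i+1}$ is contained in a cube $\lambda\in\Lambda_J$ with $e_\lambda\geq2^{-b_iJ}$. As $x\in\overline\lambda$, we get $l_{\lambda_J(x)}\geq2^{-b_iJ}$. Hence $h_f^{(p)}(x)\leq h$. The last assertion follows from Proposition~\ref{prop:sup}.
\end{proof}

\begin{prop}\label{prop:adm}
The profiles $\sigma$ and $\nu$ are admissible on $[h_{\min},H]$.
\end{prop}

\begin{proof}
Lemma~\ref{lm:H} and Proposition~\ref{prop:sup} give $\sigma(H)=\nu(H)=d$. Let $h_{\min}\leq a<h<H$ and write $h=\theta H+(1-\theta)a$. We have to show that
\begin{equation}\label{eq:chord}
d-\sigma(h)\leq(1-\theta)\big(d-\sigma(a)\big),
\end{equation}
and the same for $\nu$.

For $\sigma$, we may assume that $\sigma(a)<d$. If $\sigma(a)\leq s<\theta d+(1-\theta)\sigma(a)$, then by \eqref{eq:Phi},
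\[
(1-\theta)\Phi(s,a)\leq(1-\theta)\big(s-\sigma(a)\big)<\theta(d-s).
\]
Corollary~\ref{cor:inf}, with constant sequences, gives $\sigma(h)\geq s$. This proves \eqref{eq:chord}.

For $\nu$, let $\gamma>d-\nu(a)$, $b>h$ and $\gamma_1>(1-\theta)\gamma$. Let $E_j$ be the union of the cubes $Q$ of scale at most $j$ such that $\leb(Q\cap A_j(b))\geq2^{-\gamma_1j}\leb(Q)$. By Proposition~\ref{prop:rep} with $s=d$, almost every point lies in infinitely many $E_j$. So $\leb(E_j)\geq j^{-2}$ infinitely often, by the Borel--Cantelli lemma. Splitting $E_j$ into maximal cubes, we get $\leb(A_j(b))\geq j^{-2}2^{-\gamma_1j}$ for these $j$. Hence $d-\nu(h)\leq\gamma_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainExact}]
In view of Propositions~\ref{prop:sup} and~\ref{prop:adm}, it remains to bound from below the dimension of $\{h_f^{(p)}=h\}$ in a given open set. The case $h=H$ is Lemma~\ref{lm:H}, so let $h_{\min}\leq h<H$.

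Assume first that $\sigma(a)<d$ for all $a<h$. Then $\sigma(a)<\sigma(h)$ for all $a<h$, by \eqref{eq:chord} if $a\geq h_{\min}$ and trivially otherwise. By Proposition~\ref{prop:sup}, the set $\{h_f^{(p)}<h\}$ is a countable union of sets of dimension less than $\sigma(h)$. Apply Corollary~\ref{cor:inf} with $a_i=h$, $\theta_i=1/(i+1)$ and $s_i=(1-1/i)\sigma(h)$. Condition \eqref{eq:cond} holds because $\Phi(s_i,h)=0$ and $s_i<d$. The set $K\cap\{h_f^{(p)}=h\}=K\setminus\{h_f^{(p)}<h\}$ must then have dimension at least $\sigma(h)$.

Assume now that $\sigma(a)=d$ for some $a<h$. Take a sequence $\eps_i\to0$ of small positive numbers, and let $\mathcal Q_i$ be the family of cubes given by Proposition~\ref{prop:plateau} for $\eps_i$. Let $m_{i,Q}$ be the normalized Lebesgue measure on $B_Q$. For $R\subseteq Q$,
\[
m_{i,Q}(R)\leq\frac{|R|^d}{|Q|^{d+\eps_i}}\leq\frac{|R|^{d-\eps_i}}{\leb(Q)},
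\]
so Lemma~\ref{lm:MTP} applies with $s=d$. With $Z$ as in Lemma~\ref{lm:neigh}, the set $K\setminus Z$ has dimension $d$.

Let $x\in K\setminus Z$. Then $x\in Q_i$ for all $i$. The cube $Q_{i+1}$ contains a point $y$ of $B_{Q_i}$, and $\lambda_j(x)=\lambda_j(y)$ for $j\leq j(Q_{i+1})$. For $j$ between $j(Q_i)$ and $j(Q_{i+1})$, the point $x$ therefore belongs to none of the sets $A_j(h-3\eps_i)$, and to at least one of the sets $A_j(h+2\eps_i)$. By Lemma~\ref{lm:neigh}, $h_f^{(p)}(x)=h$.
\end{proof}

\begin{rem}
The families $\mathcal Q_i$ in Lemma~\ref{lm:MTP} may come from different series. Let $f_1,f_2,\ldots$ be scale invariant wavelet series on one probability space, with any dependence between them. Using each $f_n$ for infinitely many values of $i$, we find that almost surely
\[
\dimH\bigcap_n\big\{h_{f_n}^{(p_n)}\leq h_n\big\}=\inf_n\sigma_{f_n}^{(p_n)}(h_n).
\]
So the codimensions of these sets do not add up, even for independent series.
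\end{rem}

\subsection{Proof of Theorem~\ref{mainBound}}

The upper bound follows from $\sigma\leq\nu$ and \eqref{eq:Leg}. Taking $a=H$ and $a=h_{\min}$ in \eqref{eq:Leg}, we also get
\begin{equation}\label{eq:zeta}
qh_{\min}\leq\zeta(q)\leq\min(qH,\ d+qh_{\min}).
\end{equation}

Let $h<H$ and $q>0$ be such that $\zeta(q)<qh$. By \eqref{eq:Leg}, there is $a\geq h_{\min}$ with $\Phi(d,a)<q(h-a)$. In particular $a<h$, and we can write $h=\theta H+(1-\theta)a$ with $\theta\in(0,1)$. Then $(1-\theta)(h-a)=\theta(H-h)$. Put
\[
s=\frac{d^2}{d+q(H-h)},\qquad\text{so that}\qquad d-s=\frac sd\,q\,(H-h).
\]
By \eqref{eq:Phi},
\[
(1-\theta)\,\Phi(s,a)\leq(1-\theta)\,\frac sd\,\Phi(d,a)<\frac sd\,q\,\theta\,(H-h)=\theta\,(d-s).
\]
Corollary~\ref{cor:inf} gives $\sigma(h)\geq s$. By right-continuity, this remains true if $\zeta(q)=qh$. Letting $q$ decrease to $q(h)$ and using Theorem~\ref{mainExact}, we obtain $\mathscr D_f^{(p)}(h)\geq\underline D_\zeta(h)$. The cases $h=H$ and $q(h)=+\infty$ are immediate, as $\sigma(H)=d$ and $\sigma\geq0$ on $[h_{\min},H]$.

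By \eqref{eq:zeta}, $\zeta(q)/q$ lies in $[h_{\min},H]$, which gives the second inequality of the theorem. Also by \eqref{eq:zeta}, $\zeta$ is linear if $h_{\min}=H$. If $h_{\min}<H$, it shows that $q(h)\leq d/(h-h_{\min})$, whence
\begin{equation}\label{eq:lin}
\underline D_\zeta(h)\geq d\,\frac{h-h_{\min}}{H-h_{\min}}.
\end{equation}
This completes the proof.\qed

\begin{ex}
The two bounds can coincide. Let $X$ be $H$-self-similar with stationary increments, and suppose that $\E c_I^q<+\infty$ for all $q\in(0,\alpha)$, where $\alpha>d/H$. Take $p=+\infty$. For $d/H<q<\alpha$, we have $\E e_I^q\leq\sum_j2^{(d-qH)j}\E c_I^q<+\infty$. Markov's inequality then gives $\zeta(q)\geq qH$ almost surely, hence Kolmogorov's bound $h_{\min}\geq H-d/\alpha$. Whenever this bound is an equality, Theorem~\ref{mainBound} yields
\[
\mathscr D_X^{(\infty)}(h)=d-\alpha(H-h)\qquad\text{on }[H-d/\alpha,H].
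\]
This is the spectrum found in \cite{Bal} for the linear fractional stable motion. Here neither stability nor an integral representation is used.
\end{ex}

\section{Proof of Theorem~\ref{mainSharp}}\label{secSharp}

Let $h_{\min}$, $H$, $\nu$ and $\zeta$ be as in Theorem~\ref{mainSharp}. We prove the following statement.

\begin{prop}\label{prop:constr}
For every admissible $\sigma\leq\nu$, there is a uniformly H\"older scale invariant wavelet series with the given $h_{\min}$ and $H$ such that, almost surely, for all $p\in(0,+\infty]$, we have $\nu_f^{(p)}=\nu$ and $\mathscr D_f^{(p)}=\max(\sigma,\underline D_\zeta)$ on $[h_{\min},H]$.
\end{prop}

This implies the theorem. Indeed, $\zeta_f^{(p)}=\zeta$ by \eqref{eq:Leg}. The right-hand side of \eqref{eq:lin} is admissible and lies below both $\nu$ and $\underline D_\zeta$. If we take it as $\sigma$, the spectrum is $\underline D_\zeta$. So $\underline D_\zeta$ is admissible by Theorem~\ref{mainExact}, and it is at most $\nu$.

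\begin{proof}
We identify $\Lambda_j$ with the words of length $j$ over the alphabet $\{0,1\}^d$.

\emph{The patterns.} Let $(a_i)_{i\geq1}$ take its values in a countable dense subset of $[h_{\min},H)$ containing $h_{\min}$, each value being taken for infinitely many even $i$ and infinitely many odd $i$. Put $N_i=i+i^2$ and, for $0\leq m\leq N_i$,
\[
\beta_i(m)=\begin{cases}\big\lfloor\sigma(a_i)\,(m-i)_+\big\rfloor&\text{if $i$ is even},\\[1mm] \big(\lfloor\nu(a_i)\,i^2\rfloor-d(N_i-m)\big)_+&\text{if $i$ is odd}.\end{cases}
\]
The function $\beta_i$ vanishes for $m\leq i$, and its increments lie in $\{0,\ldots,d\}$. Let $S_i$ be the set of the words of length $N_i$ whose $m$-th letter, for each $m$, has zero coordinates beyond the first $\beta_i(m)-\beta_i(m-1)$. These words begin with $i$ zero letters and have $2^{\beta_i(m)}$ distinct prefixes of length $m$. Viewing $S_i$ as a union of cubes, we deduce from \eqref{eq:rec} that
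\begin{equation}\label{eq:contS}
\M^s(S_i)=\min_{0\leq m\leq N_i}2^{\beta_i(m)-sm}.
\end{equation}
The even patterns are evenly spread, whereas the odd ones are as clustered as possible.

\emph{The series.} Let $g_w=2^{-a_iN_i}$ if $w\in S_i$, let $g_w=1$ if $w$ is the empty word, and let $g_w=0$ otherwise. Let $(w_r)_{r\leq0}$ be independent uniform letters. For a word $w_1\ldots w_j$, set
\begin{equation}\label{eq:defc}
c_{w_1\ldots w_j}=\sup_{k\in\Z,\ k\leq j}2^{-Hk}g_{w_{k+1}\ldots w_j},
\end{equation}
and let $f=\sum_{\lambda\in\Lambda} c_\lambda\psi^{(1)}_\lambda$. If $w_1$ is a further independent uniform letter, then $T_{w_1}c$ has the law of $2^{-H}c$. So the array is scale invariant.

Let $c^0$ be the deterministic array obtained by keeping only the terms $k\geq0$ in \eqref{eq:defc}. The term $k=-m$ vanishes identically unless $w_{-m+1}\ldots w_0$ is a prefix of a word of some $S_i$. The probabilities of these events add up to at most $\sum_m2^{-dm}+\sum_iN_i2^{-di}<+\infty$. Almost surely, for large $m$, we therefore have
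\[
c^0\leq c=2^{Hm}\,T_{w_{-m+1}\ldots w_0}c^0 .
\]
It follows that $c$ and $c^0$ have the same function $\Phi$. Since $2^{-Hj}\leq c^0_\lambda\leq2^{-h_{\min}j}$ on $\Lambda_j$, the series is non-zero and uniformly H\"older, and its profiles equal $-\infty$ below $h_{\min}$. Its almost everywhere exponent is $H$, because the law of $2^{Hk}e_{\lambda_k(x)}$ does not depend on $k$. From now on, the sets $A_j$ refer to $c^0$, and $p$ is arbitrary.

\emph{Lower bounds.} The term $k=0$ shows that $S_i\subseteq A_{N_i}(a_i)$. For odd $i$, the set $S_i$ has $2^{\nu(a_i)N_i-o(N_i)}$ elements. For even $i$, \eqref{eq:contS} gives $\M^{\sigma(a_i)}(S_i)\geq2^{-di-1}=2^{-o(N_i)}$. Hence $\nu_f\geq\nu$ and $\sigma_f\geq\sigma$ at the points $a_i$. By right-continuity, this holds on $[h_{\min},H)$, and it is clear at $H$.

\emph{Upper bound for the profile.} Let $h_{\min}\leq b<H$, and let $w_1\ldots w_j$ be a cube of $A_j(b)$, with $j\geq1$. As $e^{(p)}\leq e^{(\infty)}$, one of its descendants has a coefficient at least $2^{-bj}$. The terms $k\geq j$ in \eqref{eq:defc} are at most $2^{-Hj}$. So there are $k\in[0,j)$ and $i$ such that $w_{k+1}\ldots w_j$ is a prefix of a word of $S_i$ and $Hk+a_iN_i\leq bj$. Only $O(j^2)$ pairs $(k,i)$ can occur, since $a_i\geq h_{\min}>0$.

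Fix such a pair and put $m=j-k\leq N_i$. Let $E_{k,i}$ be the union of the cubes of $\Lambda_j$ whose last $m$ letters form a prefix of a word of $S_i$. From $Hk+a_im\leq b(k+m)$ we get
\begin{equation}\label{eq:km}
(H-b)\,k\leq(b-a_i)\,m,\qquad\text{hence}\qquad a_i\leq b\quad\text{and}\quad m\geq\frac{H-b}{H-a_i}\,j .
\end{equation}
Let $\varphi=\sigma$ if $i$ is even and $\varphi=\nu$ if $i$ is odd. In both cases $\beta_i(m)\leq\varphi(a_i)m$. By \eqref{eq:km} and admissibility, the number of cubes in $E_{k,i}$ is
\begin{equation}\label{eq:count}
2^{dk+\beta_i(m)}\leq2^{dj-(d-\varphi(a_i))m}\leq2^{\varphi(b)j}.
\end{equation}
As $\sigma\leq\nu$ and $\nu$ is right-continuous, this proves $\nu_f\leq\nu$. Thus $\nu_f=\nu$ and $\zeta_f=\zeta$. Theorems~\ref{mainExact} and~\ref{mainBound} now give $\mathscr D_f^{(p)}=\sigma_f\geq\max(\sigma,\underline D_\zeta)$.

\emph{Upper bound for the spectrum.} Let $h\in[h_{\min},H)$ and $\max(\sigma(h),\underline D_\zeta(h))<s\leq d$. There is $q\in(0,q(h))$ such that $d-s<\frac sdq(H-h)$, and then $\zeta(q)>qh$. We can thus choose $b\in(h,H)$ with
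\[
\sigma(b)<s,\qquad\delta:=\zeta(q)-qb>0,\qquad d-s\leq\frac sd\,q\,(H-b).
\]
If $i$ is even, \eqref{eq:count} gives $\M^s(E_{k,i})\leq2^{-(s-\sigma(b))j}$.

If $i$ is odd, put $\gamma=d-\nu(a_i)$ and $r=\lfloor\gamma m/d\rfloor\leq m$. Then $\beta_i(r)=0$, so $E_{k,i}$ is covered by $2^{dk}$ cubes of scale $k+r$. The definition of $\zeta$ gives $\gamma\geq\zeta(q)-qa_i=q(b-a_i)+\delta$. With \eqref{eq:km}, we obtain $\gamma m\geq q(H-b)k+\delta m$. Therefore
\[
\log_2\M^s(E_{k,i})\leq(d-s)k-\frac sd\,\gamma m+s\leq-\frac sd\,\delta m+s\leq-\frac{s\delta}{d}\cdot\frac{H-b}{H-h_{\min}}\,j+s .
\]
Summing over the $O(j^2)$ pairs, we see that $\M^s(A_j(b))$ decays exponentially. Hence $\Phi(s,h)>0$, that is, $\sigma_f(h)<s$. This concludes the proof.
\end{proof}

\begin{rem}
When $H<1$, the same spectra are realized by $H$-self-similar fields with stationary increments. The letters $(w_r)_{r\leq0}$ place $I$ in an increasing sequence of cubes which almost surely exhaust $\R^d$. Formula \eqref{eq:defc} then defines $c_\lambda$ on the resulting dyadic grid, at all scales $j\in\Z$. Since $\sum_iN_i^22^{-di}<+\infty$, the variables $\log(2^{Hj}c_\lambda)$ have a common integrable law. So $c_\lambda=2^{-Hj+o(|j|)}$ as $j\to-\infty$, for the cubes within a bounded number of steps of the origin. With a compactly supported $C^1$ wavelet $\psi$, the series $X_0=\sum c_\lambda(\psi_\lambda-\psi_\lambda(0))$ converges, and its coarse scales contribute a $C^1$ function.

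Let $U$ and $V$ be independent and uniform in $I$ and $[0,1]$. The law of the grid translated by $-U$ is invariant under translations and under dilation by $2$. Hence $x\mapsto2^{-HV}(X_0(2^Vx+U)-X_0(U))$ is the required field. Together with Theorem~\ref{mainExact}, this shows that the admissible functions are exactly the spectra, on $[h_{\min},H]$, of the uniformly H\"older self-similar fields of index $H<1$ with stationary increments.
\end{rem}

\end{document}
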